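\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\inv}{^{-1}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Vinb}{\mathbb{V}_G}
\newcommand{\Gad}{G^{\mathrm{ad}}}
\newcommand{\Gbar}{\overline{G^{\mathrm{ad}}}}
\newcommand{\uaut}{\underline{\mathrm{aut}}}
\newcommand{\uend}{\underline{\mathrm{end}}}
\newcommand{\sE}{\mathsf{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
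\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Symmetries of quantum flag varieties]{Quantum Groups are the Symmetries of Quantum Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine Manin's universal Hopf algebra for the multi-homogeneous coordinate ring of the quantum flag variety of a semisimple group $G$, where $q$ is either $1$ or not a root of unity. If $G$ has no factor $\SL_2$, it is the quantized coordinate algebra of the group of units of the Vinberg semigroup. Thus all relations of a Drinfeld--Jimbo quantum group, in every Dynkin type other than $A_1$, are forced by its coaction on one noncommutative space. At $q=1$, it follows that these flag varieties have no quantum symmetries, with no hypothesis on the coacting Hopf algebra. We also recover the quantum Vinberg semigroup and the quantum wonderful compactification from the flag variety alone, and show that the exclusion of $\SL_2$ is necessary.
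\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A semisimple group can be recovered from its flag variety. The adjoint group $\Gad$ is the connected automorphism group of $G/B$ \cite{DemAut}, and its wonderful compactification \cite{DCP} parametrizes the limits of graphs of automorphisms \cite{BrionHilb}. Each of these objects has a quantum version. Quantum flag varieties have been studied in \cite{BaKr, LR, Ohn}, among many other places, and the quantum wonderful compactification was introduced by Ganev \cite{Ganev}. In the quantum setting, however, the logic runs in the other direction: the quantum group is given first, by generators and relations, and the spaces are built from its representations.

Manin proposed that quantum groups should instead be found as the symmetries of noncommutative spaces \cite{Manin}. He attached to a graded algebra a Hopf algebra that coacts on it universally. In the basic examples this Hopf algebra is much larger than the expected quantum group. We show that for quantum flag varieties it is exactly the expected one, as soon as every simple factor has rank at least two. We then obtain the quantum wonderful compactification as the closure of the automorphisms of the flag variety among its projectivized endomorphisms.

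\subsection{What is a quantum symmetry?}\label{subsec:whatis}

Let $R$ be a graded algebra with finite-dimensional components. There is a universal bialgebra $\uend(R)$, and a universal Hopf algebra $\uaut(R)$, that coacts on $R$ compatibly with the multiplication and the grading \cite{Manin}.

\begin{example}
For the quantum plane $\C\langle x,y\rangle/(xy-qyx)$, the bialgebra $\uend(R)$ has four generators and three relations, whereas the algebra of quantum $2\times 2$ matrices has six relations. The missing relations do not appear in $\uaut(R)$ either. The same happens when $q=1$.
\end{example}

This behavior is typical. Raedschelders and Van den Bergh have determined the comodules of $\uaut(R)$ for Koszul Artin--Schelter regular algebras $R$, where $\uaut(R)$ has exponential growth except in trivial cases \cite{RVdB, RVdBchapter}. To arrive at a quantum group of the usual size, one imposes further data, such as a second algebra on which to coact \cite{Manin, Sudbery} or an $R$-matrix \cite{FRT}. Similarly, the results of \cite{EGMW, EW}, which assert that a Hopf algebra coacting on a commutative algebra is commutative, assume that the Hopf algebra is semisimple or that it preserves a bilinear form.

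\subsection{What is the expected symmetry group of a flag variety?}\label{subsec:expected}

Let $G$ be a simply connected complex semisimple group, with maximal torus $T$, maximal unipotent subgroup $N$, and weight lattice $\Lambda$. The quantum flag variety has the multi-homogeneous coordinate ring
$$\O_q(G/N)=\bigoplus_{\lambda\in\Lambda^+}V_\lambda^*,$$
also known as the shape algebra. When $q=1$, the group $G\times T$ acts on this ring through its quotient by a copy of the center of $G$. That quotient is the group of units $\Vinb^\times$ of the Vinberg semigroup $\Vinb$ \cite{Vinberg}.

In \cite{Ganev}, the algebra $\O_q(\Vinb)$ is defined as the Rees algebra of the Peter--Weyl filtration on $\O_q(G)$, and the quantum wonderful compactification is defined as the category $\mathsf{Proj}(\O_q(\Vinb))$. Each simple root $\alpha_i$ gives a central element $z^{\alpha_i}$, the equation of a boundary divisor. Inverting these elements produces a Hopf algebra $\O_q(\Vinb^\times)$, which coacts on $\O_q(G/N)$.

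\subsection{Main results}\label{subsec:mainresults}

Throughout, $q\in\C^\times$ is either $1$ or not a root of unity, and coactions preserve the $\Lambda$-grading.

\begin{theorem}[Corollary \ref{cor:manin} and Proposition \ref{prop:sl2}]\label{thm:intro}
The canonical map
$$\uaut\left(\O_q(G/N)\right)\longrightarrow \O_q(\Vinb^\times)$$
is an isomorphism of Hopf algebras if and only if $G$ has no factor $\SL_2$.
\end{theorem}

In particular, the $R$-matrix relations are consequences of the quantum Pl\"ucker relations and invertibility. The coproduct plays no role in the proof, and we establish the following stronger statement.

\begin{theorem}[Theorem \ref{thm:main}]
Suppose $G$ has no factor $\SL_2$, and let $A$ be any associative algebra. Every graded algebra homomorphism $\O_q(G/N)\to A\ot\O_q(G/N)$ whose matrix in each degree is invertible over $A$ is induced by a unique algebra homomorphism $\O_q(\Vinb^\times)\to A$.
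\end{theorem}

The remaining statements in this section also assume that $G$ has no factor $\SL_2$. To our knowledge, even the case $q=1$ is new.

\begin{cor}[Corollary \ref{cor:classical}]
Every graded coaction of a Hopf algebra on the commutative ring $\O(G/N)$ factors through a commutative sub-Hopf algebra.
\end{cor}

We also obtain a description of the objects of \cite{Ganev} that refers only to the flag variety.

\begin{theorem}[Theorem \ref{thm:vinberg}]
Let $R=\O_q(G/N)$, and let $\sE$ be the image of $\uend(R)$ in $\uaut(R)$. Then $\sE$ agrees with $\O_q(\Vinb)$ in all sufficiently large degrees, and $\O_q(\Vinb)$ is the saturation of $\sE$ in $\uaut(R)$. Setting all grouplike elements of $\uaut(R)$ equal to $1$ gives $\O_q(G)$.
\end{theorem}

Theorem \ref{thm:intro} extends to all $2$-cocycle twists, such as the multiparameter quantum groups (Corollary \ref{cor:twist}). Ohn has asked for a reconstruction of quantum groups from geometric data that determine their shape algebras \cite[Section 3]{Ohn}. For the standard quantum groups and their twists, our results supply the passage from the shape algebra to the quantum group.

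\subsection{Methods and future directions}\label{subsec:methods}

The geometric idea is as follows. A quantum symmetry of $G/B$ respects each $\P^1$-fibration $G/B\to G/P_i$. A single projective line has too many quantum symmetries, but in a family the extra ones are governed by sections of the relative tangent bundle. This is the line bundle of weight $\alpha_i$, which has no sections when $i$ has a neighbor in the Dynkin diagram. Hence the missing relations hold along each fibration. We then propagate them along a reduced word for the longest element of the Weyl group. The argument is carried out entirely with finite-dimensional modules.

Several ingredients are borrowed. The submodules of Section \ref{subsec:stable} are quantum versions of the Kostant--Kumar modules \cite{Kumar}, and the induction in Section \ref{subsec:duality} is modeled on Demazure's proof of Bott's theorem \cite{DemBott}. The last step, which generates all intertwiners from the two highest components of a tensor product and duality, adapts an idea of Kazhdan and Lusztig \cite{KL} in the form given by Neshveyev and Tuset \cite{NT}. The new point is that a symmetry respecting the highest component automatically respects the next component and the duality.

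We do not treat roots of unity, partial flag varieties, or the coordinate ring of $G/B$ for a single ample line bundle. For partial flag varieties the answer must be more delicate, as projective spaces show.

\subsection{Outline}\label{subsec:outline}

Section \ref{sec:prelim} fixes notation and proves two lemmas on tensor products. In Section \ref{sec:symmetries} we attach to each symmetry a central `determinant' for every simple root; this is the only place where the hypothesis on $G$ enters. Section \ref{sec:proof} completes the proof of the main theorem. Section \ref{sec:wonderful} contains the applications, and Section \ref{sec:sl2} treats $\SL_2$.

\section{Preliminaries}\label{sec:prelim}

The ground field is $\C$, and algebras are associative and unital.

\subsection{Quantum groups}\label{subsec:notation}

Let $\g$ be the Lie algebra of $G$. We write $\alpha_1,\dots,\alpha_r$ for the simple roots, $\omega_1,\dots,\omega_r$ for the fundamental weights, $\Lambda_R$ for the root lattice, and $w_0$ for the longest element of the Weyl group $W$. Put $\lambda(i)=\langle\lambda,\alpha_i^\vee\rangle$ and $\lambda^*=-w_0\lambda$. We write $\mu\le\lambda$ if $\lambda-\mu$ is a sum of simple roots. Let $\Lambda^+$ be the set of dominant weights, and let
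$$\Lambda_i^+=\{\eta\in\Lambda^+\mid\eta(i)=0\}.$$
A statement holds for \emph{large} $\eta$ in $\Lambda^+$ (resp.\ $\Lambda_i^+$) if it holds on some translate $\eta_0+\Lambda^+$ (resp.\ $\eta_0+\Lambda_i^+$) inside that cone.

Let $U=U_q(\g)$, with the usual generators $E_i,F_i,K_i^{\pm1}$, parameters $q_i$, antipode $S$, and coproduct
$$\Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(F_i)=F_i\ot K_i\inv+1\ot F_i.$$
When $q=1$, we take $U=U(\g)$ and $K_i=1$. Let $U^+$ and $U^-$ be the subalgebras generated by the $E_i$ and by the $F_i$. A \emph{module} is a finite-dimensional $U$-module of type $\mathbf 1$. We use the following standard facts \cite{BG, Jantzen}.

\begin{enumerate}
\item[(R1)] Modules are semisimple. The simple module $V_\lambda$, for $\lambda\in\Lambda^+$, has the classical character. The annihilator in $U^-$ of its highest weight vector $v_\lambda$ is $\sum_jU^-F_j^{\lambda(j)+1}$.
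\item[(R2)] For $\beta\in W\mu$, the $\beta$-weight space of $V_\mu$ is spanned by one vector $v_\beta$. The $\alpha_j$-string of weights through $\beta$ has endpoints $\beta$ and $s_j\beta$.
\item[(R3)] For each module $Y$, there is an isomorphism $Y\ot V_\eta\to V_\eta\ot Y$ that takes $y\ot v_\eta$ to a nonzero multiple of $v_\eta\ot y$ for every weight vector $y$. (It is the braiding or the inverse braiding.)
\item[(R4)] If $Y$ is a module and $Z$ is a subspace of a module, then $U(Z\ot Y)=UZ\ot Y$ and $U(Y\ot Z)=Y\ot UZ$.
\end{enumerate}

For a module $X$, put $\overline X=X/\sum_jF_jX$. By (R1), the $\kappa$-weight space of $\overline X$ is dual to $\Hom_U(X,V_\kappa)$. Moreover, taking images in $\overline X$ is an isomorphism from the lattice of submodules of $X$ to the lattice of weight-graded subspaces of $\overline X$.

\subsection{The flag variety and the Vinberg semigroup}\label{subsec:flag}

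The \emph{Cartan embedding} $\iota=\iota_{\lambda,\mu}:V_{\lambda+\mu}\to V_\lambda\ot V_\mu$ is the $U$-linear map with $v_{\lambda+\mu}\mapsto v_\lambda\ot v_\mu$. The \emph{Cartan projection} $p$ is its $U$-linear left inverse. The transposes of the Cartan embeddings define the multiplication in
$$R=\O_q(G/N)=\bigoplus_{\lambda\in\Lambda^+}V_\lambda^*.$$

Let $c^\mu\in\End(V_\mu)\ot\O_q(G)$ be the matrix of coefficients of $V_\mu$, and let $C(\mu)$ be the span of its entries. These entries, over all $\mu$, form a basis of $\O_q(G)$. Inside $\O_q(G)\ot\C[\Lambda]$, where $\C[\Lambda]$ has basis $z^\lambda$, consider the $\Lambda$-graded subalgebras
$$\O_q(\Vinb)=\bigoplus_{\mu\le\lambda}C(\mu)z^\lambda\qquad\text{and}\qquad H=\O_q(\Vinb^\times)=\bigoplus_{\lambda-\mu\in\Lambda_R}C(\mu)z^\lambda.$$
Here $\lambda\in\Lambda$ and $\mu\in\Lambda^+$. The first is the quantum Vinberg semigroup of \cite{Ganev}. The second is a sub-Hopf algebra, generated by the entries of the matrices $c^\mu z^\mu$ and by the elements $z^{\pm\alpha_i}$.

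\subsection{Tensoring with a large module}\label{subsec:large}

For a weight-graded subspace $M$ of a module $X$, and $\eta\in\Lambda^+$, put
$$I_\eta(M)=U(v_\eta\ot M)\subseteq V_\eta\ot X.$$
We call $M$ a \emph{$P_i$-submodule} if it is preserved by $F_i$ and by all the $E_j$. We will often use that
\begin{equation}\label{eq:pass}
E_j(v_\eta\ot x)=q_j^{\eta(j)}v_\eta\ot E_jx,\qquad\text{and}\qquad F_i(v_\eta\ot x)=v_\eta\ot F_ix\quad\text{if }\eta\in\Lambda_i^+.
\end{equation}
The first part of the next lemma is a form of the multiplicity formula of \cite{PRV}.

\begin{lemma}\label{lem:prv} Let $X$ be a module.
\begin{enumerate}
\item The map $x\mapsto v_\eta\ot x$ induces an isomorphism $X/\sum_jF_j^{\eta(j)+1}X\to\overline{V_\eta\ot X}$.
\item For large $\eta\in\Lambda_i^+$, the assignment $M\mapsto I_\eta(M)$ on $P_i$-submodules of $X$ is injective and preserves intersections.
\end{enumerate}
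\end{lemma}

\begin{proof}
We have $F_j(y\ot K_jx)=F_jy\ot x-y\ot S(F_j)x$. Thus $\overline{V_\eta\ot X}$ is the tensor product over $U^-$ of $V_\eta$ and $X$, where $X$ is a right module by means of $S$. The first claim now follows from (R1).

For large $\eta\in\Lambda_i^+$, the first claim gives $\overline{V_\eta\ot X}=X/F_iX$. If $M$ is a $P_i$-submodule, then $I_\eta(M)=U^-(v_\eta\ot M)$ by \eqref{eq:pass}, so $I_\eta(M)$ has the same image in $X/F_iX$ as $M$. By semisimplicity for the $i$th copy of $U_q(\mathfrak{sl}_2)$, the assignment taking $M$ to this image is injective and preserves intersections.
\end{proof}

The \emph{support} of a subspace $Z\subseteq V_\lambda\ot X$ is the smallest subspace $Y\subseteq X$ with $Z\subseteq V_\lambda\ot Y$. It is the image of the contraction $V_\lambda^*\ot Z\to X$, so it is a submodule if $Z$ is.

\begin{lemma}\label{lem:updown} Let $M$ be a weight-graded subspace of a module $X$, and let $\lambda\in\Lambda^+$. Regard $V_{\lambda+\eta}\ot X$ as a submodule of $V_\lambda\ot V_\eta\ot X$.
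\begin{enumerate}
\item For every $\eta\in\Lambda^+$, the support of $I_{\lambda+\eta}(M)$ in $V_\eta\ot X$ is $I_\eta(M)$.
\item If $M$ is a $P_i$-submodule, then for large $\eta\in\Lambda_i^+$ we have
$$I_{\lambda+\eta}(M)=(V_{\lambda+\eta}\ot X)\cap(V_\lambda\ot I_\eta(M)).$$
\end{enumerate}
\end{lemma}

\begin{proof}
The module $I_{\lambda+\eta}(M)$ is generated by $v_\lambda\ot v_\eta\ot M$. Its support is therefore a submodule of $I_\eta(M)$ containing $v_\eta\ot M$, which proves (1).

For (2), let $L\subseteq V_\lambda$ be the span of the vectors $F_i^kv_\lambda$; it is a $P_i$-submodule. By (R4), and since $v_\eta\ot M$ is preserved by $F_i$, the three modules in the statement are generated by
$$L\ot v_\eta\ot M,\qquad L\ot v_\eta\ot X,\qquad V_\lambda\ot v_\eta\ot M.$$
Exchanging the first two factors by (R3), they become $I_\eta(L\ot M)$, $I_\eta(L\ot X)$ and $I_\eta(V_\lambda\ot M)$. Now apply Lemma \ref{lem:prv}(2) to $V_\lambda\ot X$.
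\end{proof}

\section{Symmetries of the quantum flag variety}\label{sec:symmetries}

\subsection{Main definitions}\label{subsec:defs}

Fix an algebra $A$. We regard an element of $\End(X)\ot A$ as an endomorphism of the right $A$-module $X\ot A$, and we extend $\C$-linear maps $A$-linearly without change of notation. Subscripts $1$ and $2$ indicate the tensor factor on which an operator acts. Note that $g_1$ and $g'_2$ need not commute.

\begin{definition}\label{def:symmetry}
A \emph{symmetry} over $A$ is a family of invertible elements $u^\lambda\in\End(V_\lambda)\ot A$, for $\lambda\in\Lambda^+$, such that
\begin{equation}\label{eq:symmetry}
u_1^\lambda u_2^\mu\,\iota_{\lambda,\mu}=\iota_{\lambda,\mu}\,u^{\lambda+\mu}\qquad\text{for all }\lambda,\mu\in\Lambda^+.
\end{equation}
\end{definition}

Necessarily $u^0=1$. Equation \eqref{eq:symmetry} says precisely that the graded map $R\to A\ot R$ which takes $f\in V_\lambda^*$ to $fu^\lambda\in\Hom(V_\lambda,A)$ is multiplicative. The matrices $c^\lambda z^\lambda$ form the \emph{tautological} symmetry over $H$, which defines a left coaction of $H$ on $R$.

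\begin{theorem}\label{thm:main}
Suppose $G$ has no factor $\SL_2$. For every symmetry $u$ over $A$, there is a unique algebra homomorphism $H\to A$ that takes $c^\lambda z^\lambda$ to $u^\lambda$ for all $\lambda\in\Lambda^+$.
\end{theorem}

The proof occupies this section and the next. We fix a symmetry $u$.

\begin{definition}
An \emph{$A$-space} is a finite-dimensional vector space $X$ together with an operator $g\in\End(X)\ot A$. A linear map $f:(X,g)\to(X',g')$ is \emph{compatible} if $fg=g'f$. A subspace $Y\subseteq X$ is \emph{stable} if $g(Y)\subseteq Y\ot A$; it is then an $A$-space. The tensor product $X\ot X'$ carries the operator $g_1g'_2$.
\end{definition}

Thus each $V_\lambda$ is an $A$-space, and the Cartan embeddings are compatible. Linear combinations, composites and tensor products of compatible maps are compatible. Images and preimages of stable subspaces under compatible maps are stable. If $f$ is injective and compatible, and $ff'$ is compatible, then $f'$ is compatible. Invertibility enters through the following cancellation property.

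\begin{lemma}\label{lem:cancel}
Let $X$ be an $A$-space, and let $Z\subseteq V_\lambda\ot X$ be a stable subspace with support $Y$.
\begin{enumerate}
\item The subspace $Y$ is stable.
\item Let $f:Y\to X'$ be a linear map to an $A$-space. If $1\ot f:Z\to V_\lambda\ot X'$ is compatible, then so is $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g$ and $g'$ for the operators on $X$ and $X'$. In (1), let $\delta=\pi g$, where $\pi:X\to X/Y$ is the projection. In (2), let $\delta=fg-g'f$. In both cases the hypothesis implies that $u_1^\lambda\delta_2$ vanishes on $Z$. Since $u^\lambda$ is invertible, $\delta_2$ vanishes on $Z$. Contracting with $V_\lambda^*$, we see that $\delta$ vanishes on $Y$.
\end{proof}

\subsection{Stable submodules}\label{subsec:stable}

For $\eta,\mu\in\Lambda^+$ and $\beta\in W\mu$, put
$$D_\eta(\beta)=U(v_\eta\ot v_\beta)=I_\eta(U^+v_\beta)\subseteq V_\eta\ot V_\mu.$$
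The module $D_\eta(\mu)$ is the image of the Cartan embedding, and $D_\eta(w_0\mu)=V_\eta\ot V_\mu$ by (R4). By \eqref{eq:pass} and (R2),
\begin{equation}\label{eq:wall}
D_\eta(s_i\beta)=D_\eta(\beta)\qquad\text{for }\eta\in\Lambda_i^+.
\end{equation}

\begin{prop}\label{prop:stable}
Every $D_\eta(\beta)$ is a stable subspace of $V_\eta\ot V_\mu$.
\end{prop}

\begin{proof}
This holds for $\beta=\mu$. Every element of $W\mu$ is reached from $\mu$ by steps $\beta\mapsto\beta'=s_i\beta$ with $\beta(i)>0$. So assume the claim for $\beta$ and all $\eta$, and let $\lambda\in\Lambda^+$.

Since $F_iv_{\beta'}=0$, the space $U^+v_{\beta'}$ is a $P_i$-submodule. For large $\eta\in\Lambda_i^+$, Lemma \ref{lem:updown}(2) and \eqref{eq:wall} show that $D_{\lambda+\eta}(\beta')$ is the preimage of $V_\lambda\ot D_\eta(\beta)$ under $\iota_{\lambda,\eta}\ot1$. Hence it is stable. Now embed it in $V_\eta\ot V_\lambda\ot V_\mu$ using $\iota_{\eta,\lambda}\ot1$. By Lemma \ref{lem:updown}(1), its support is $D_\lambda(\beta')$, which is stable by Lemma \ref{lem:cancel}.
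\end{proof}

\subsection{The determinants}\label{subsec:det}

Fix $i$, and abbreviate $\omega=\omega_i$, $\alpha=\alpha_i$, $F=F_i$ and $v=v_\omega$. The weight $\nu=2\omega-\alpha$ lies in $\Lambda_i^+$. There is a $U$-linear map
$$\tau=\tau_i:V_\nu\to V_\omega\ot V_\omega,\qquad v_\nu\mapsto v\ot Fv-q_i\,Fv\ot v.$$
Let $L$ be the span of $v$ and $Fv$. The vector $v\ot Fv$ is a combination of $F(v\ot v)$ and $\tau(v_\nu)$ with both coefficients nonzero. Therefore
$$J:=D_\omega(s_i\omega)=U(L\ot L)=V_{2\omega}\oplus V_\nu,$$
where the summands are embedded by $\iota$ and $\tau$. For $\eta\in\Lambda_i^+$, let $Z_\eta$ be the image of $D_{\eta+\omega}(s_i\omega)$ in $V_\eta\ot V_\omega\ot V_\omega$. It is generated by $v_\eta\ot v\ot Fv$, so \eqref{eq:pass} gives
\begin{equation}\label{eq:Z}
Z_\eta=I_\eta(L\ot L)=\iota(V_{\eta+2\omega})\oplus\iota(V_{\eta+\nu})\subseteq(V_\eta\ot V_{2\omega})\oplus(V_\eta\ot V_\nu)=V_\eta\ot J.
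\end{equation}
Both $J$ and $Z_\eta$ are stable by Proposition \ref{prop:stable}.

\begin{lemma}\label{lem:rigid}
Suppose $i$ has a neighbor in the Dynkin diagram. For large $\eta\in\Lambda_i^+$, every $f\in\End(J)$ with $(1\ot f)Z_\eta\subseteq Z_\eta$ is $U$-linear.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the space of such maps $f$. Give $\End(J)$ the module structure for which the evaluation $J\ot\End(J)\to J$ is $U$-linear. By (R4) we have $Z_\eta\ot Uf=U(Z_\eta\ot f)$, so $\mathcal E$ is a submodule.

The space $L'=\{y\in J\mid v_\eta\ot y\in Z_\eta\}$ is a $P_i$-submodule containing $L\ot L$, and $I_\eta(L')=Z_\eta$. By Lemma \ref{lem:prv}(2), we have $L'=L\ot L$ for large $\eta$. Thus every $f\in\mathcal E$ preserves $L\ot L$.

Let $f\in\mathcal E$ be a nonzero vector of weight $\gamma$ that is killed by all the $F_j$. Then $F_jf(y)=q_j^{-\gamma(j)}f(F_jy)$ for $y\in J$. Since $J=U^-(L\ot L)$, the restriction of $f$ to $L\ot L$ is nonzero, and so $\gamma\in\Z\alpha$. On the other hand, $\gamma$ is a lowest weight, hence antidominant. We have $\alpha(i)>0$, while $\alpha(j)<0$ for a neighbor $j$ of $i$. This forces $\gamma=0$. So $\mathcal E$ is a trivial module, which means that its elements are $U$-linear.
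\end{proof}

Let $A_0\subseteq A$ be the subalgebra generated by the entries of the matrices $u^\lambda$ and $(u^\lambda)\inv$.

\begin{prop}\label{prop:det}
Suppose $i$ has a neighbor in the Dynkin diagram. There is an invertible central element $t_i$ of $A_0$ such that
\begin{equation}\label{eq:det}
u_1^\omega u_2^\omega\,\tau=\tau\,u^\nu t_i.
\end{equation}
\end{prop}

\begin{proof}
\emph{Existence.} Let $g$ be the restriction of $u_1^\omega u_2^\omega$ to $J$, and let $h=u^{2\omega}\oplus u^\nu$ be the block diagonal operator on $J$. Take $\eta\in\Lambda_i^+$ large. The operator $u_1^\eta g_2$ preserves $Z_\eta\ot A$, since $Z_\eta$ is stable. By \eqref{eq:symmetry} and \eqref{eq:Z}, the invertible operator $u_1^\eta h_2$ acts on $Z_\eta\ot A$ as the automorphism $u^{\eta+2\omega}\oplus u^{\eta+\nu}$. Hence
$$(u_1^\eta h_2)\inv(u_1^\eta g_2)=(h\inv g)_2$$
preserves $Z_\eta\ot A$. Write $h\inv g=\sum_kf_k\ot a_k$ with the $a_k\in A_0$ linearly independent. By Lemma \ref{lem:rigid}, each $f_k$ acts by a scalar on each summand of $J$. Since $g$ acts on $V_{2\omega}$ as $u^{2\omega}$, we conclude that
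$$g=u^{2\omega}\oplus u^\nu t$$
for some $t=t_i\in A_0$. This proves \eqref{eq:det}. Let $\C_t$ be the one-dimensional $A$-space with operator $t$. Then $\tau:V_\nu\ot\C_t\to J$ and the projection $\pi:J\to V_\nu\ot\C_t$ are both compatible.

\emph{Centrality.} We claim that if $\lambda\in\Lambda_i^+$ or $\lambda=\omega$, then
\begin{equation}\label{eq:swap}
\iota_{\nu,\lambda}:V_{\nu+\lambda}\ot\C_t\longrightarrow V_\nu\ot\C_t\ot V_\lambda
\end{equation}
is compatible. In both cases, we start from the compatible map
$$\sigma=(1\ot\tau)\iota_{\lambda,\nu}:V_{\nu+\lambda}\ot\C_t\to V_\lambda\ot V_\omega\ot V_\omega.$$

Let $\lambda\in\Lambda_i^+$. Inserting $v_\lambda$ into $\tau(v_\nu)$ in the first, second or third position gives a highest weight vector, and hence three $U$-linear maps $\sigma,\sigma',\sigma''$ on $V_{\nu+\lambda}$. The Cartan embeddings take $Fv_{\lambda+\omega}$ to $v_\lambda\ot Fv$ and to $Fv\ot v_\lambda$. So $\sigma$ and $\sigma'$ arise from one and the same map into $V_{\lambda+\omega}\ot V_\omega$, by composing with $\iota_{\lambda,\omega}\ot1$ and with $\iota_{\omega,\lambda}\ot1$. Likewise, $\sigma'$ and $\sigma''$ arise from one map into $V_\omega\ot V_{\lambda+\omega}$. Thus $\sigma'$ and $\sigma''$ are compatible on $V_{\nu+\lambda}\ot\C_t$. Since $\sigma''=(\tau\ot1)\iota_{\nu,\lambda}$, the map \eqref{eq:swap} is compatible.

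Let $\lambda=\omega$. The vector $\sigma(v_{\nu+\omega})=v\ot v\ot Fv-q_i\,v\ot Fv\ot v$ lies in $J\ot V_\omega$, so $(\pi\ot1)\sigma$ is defined and compatible. It takes $v_{\nu+\omega}$ to $-q_i\pi(v\ot Fv)\ot v$, which is a nonzero multiple of $v_\nu\ot v$. So it is a nonzero multiple of \eqref{eq:swap}, and the claim follows.

The map $\iota_{\nu,\lambda}$ is also compatible as a map from $V_{\nu+\lambda}\ot\C_t$ to $V_\nu\ot V_\lambda\ot\C_t$, and the support of its image is all of $V_\lambda\ot\C_t$. By Lemma \ref{lem:cancel}(2), the identity $V_\lambda\ot\C_t\to\C_t\ot V_\lambda$ is compatible; that is, $u^\lambda t=tu^\lambda$. This applies to every fundamental weight. By \eqref{eq:symmetry}, $t$ commutes with the entries of every $u^\lambda$, and hence with those of its inverse.

\emph{Invertibility.} By \eqref{eq:det}, we have $(u_1^\omega u_2^\omega)\inv\tau u^\nu t=\tau$. Taking a nonzero entry of $\tau$, we find that $t$ has a left inverse in $A_0$. As $t$ is central, it is invertible.
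\end{proof}

\section{Recovering the quantum group}\label{sec:proof}

A symmetry is called \emph{special} if all the maps $\tau_i:V_{2\omega_i-\alpha_i}\to V_{\omega_i}\ot V_{\omega_i}$ are compatible. Until the proof of Theorem \ref{thm:main} at the end of this section, we assume that $u$ is special. Our goal is to show that every $U$-linear map $V_\kappa\to V_\lambda\ot V_\mu$ is compatible.

\begin{definition}
Let $X$ be a tensor product of modules $V_\lambda$. A submodule $Z\subseteq X$ is \emph{standard} if it is a sum of images of compatible $U$-linear maps $V_\kappa\to X$.
\end{definition}

Let $Z$ be standard. By semisimplicity, $Z$ is a direct sum of such images, so every $U$-linear map $V_\kappa\to Z$ or $Z\to V_\kappa$ is compatible. In particular, submodules of $Z$ are standard.

\subsection{Components of rank one}\label{subsec:rankone}

Let $Y_i(\lambda,\mu)\subseteq V_\lambda\ot V_\mu$ be the sum of the simple submodules with highest weight in $\lambda+\mu-\Z_{\ge0}\alpha_i$. It contains every vector whose weight lies in this set.

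\begin{lemma}\label{lem:rankone}
The submodule $Y_i(\lambda,\mu)$ is standard.
\end{lemma}

\begin{proof}
We keep the notation of Section \ref{subsec:det}, and show that every $U$-linear map $f:V_{\lambda+\mu-n\alpha}\to V_\lambda\ot V_\mu$ is compatible. For $n=0$, this is \eqref{eq:symmetry}.

For $n=1$, use Cartan embeddings to embed $V_\lambda\ot V_\mu$ in $V_\eta\ot V_\omega^{\ot m}\ot V_{\eta'}$, with $\eta,\eta'\in\Lambda_i^+$. In the latter module, the highest weight vectors of weight $\lambda+\mu-\alpha$ have the basis
$$v_\eta\ot v^{\ot k}\ot\tau(v_\nu)\ot v^{\ot(m-k-2)}\ot v_{\eta'},\qquad 0\le k\le m-2.$$
Each corresponding map is a composite of Cartan embeddings with $1\ot\tau\ot1$, so it is compatible. Hence $f$ is compatible.

If $f\ne0$, then $n\le\mu(i)$. So the lemma holds when $\mu(i)\le1$, and we proceed by induction on $\mu(i)$. Embed $V_\mu$ in $V_{\mu-\omega}\ot V_\omega$. By comparing weights, the image of $f$ lies in $Y_i(\lambda,\mu-\omega)\ot V_\omega$. By induction, this is a direct sum of modules $V_\kappa\ot V_\omega$, also as an $A$-space. The components of $f$ take values in the submodules $Y_i(\kappa,\omega)$, so they are compatible.
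\end{proof}

\subsection{Duality}\label{subsec:duality}

\begin{prop}\label{prop:extremal}
Let $\eta,\mu\in\Lambda^+$ and $\beta\in W\mu$, with $\eta+\beta$ dominant. There is a unique $U$-linear map
$$\varphi_{\eta,\beta}:D_\eta(\beta)\to V_{\eta+\beta},\qquad v_\eta\ot v_\beta\mapsto v_{\eta+\beta},$$
and it is compatible.
\end{prop}

\begin{proof}
Since $\eta(j)\ge\max(0,-\beta(j))$, (R2) shows that $\beta+(\eta(j)+1)\alpha_j$ is not a weight of $V_\mu$ for any $j$. By Lemma \ref{lem:prv}(1), the image of $v_\eta\ot v_\beta$ in $\overline{V_\eta\ot V_\mu}$ is nonzero. This gives existence, and uniqueness is clear.

For $\beta=\mu$, the map is inverse to the Cartan embedding. Assume compatibility for $\beta$ and all admissible $\eta$. Suppose $n=\beta(i)>0$, and put $\beta'=s_i\beta$ and $v_{\beta'}=F_i^nv_\beta$. Let $\lambda\in\Lambda^+$ be such that $\lambda+\beta'$ is dominant. Choose $\eta\in\Lambda_i^+$ with $\eta+\beta$ dominant, and put $\gamma=s_i(\eta+\beta)=\eta+\beta'$.

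By \eqref{eq:wall}, the map $\iota_{\lambda,\eta}\ot1$ embeds $D_{\lambda+\eta}(\beta')$ in $V_\lambda\ot D_\eta(\beta)$. By \eqref{eq:pass}, the compatible map $1\ot\varphi_{\eta,\beta}$ takes the generator $v_\lambda\ot v_\eta\ot v_{\beta'}$ to $v_\lambda\ot F_i^nv_{\eta+\beta}$. This vector generates $D_\lambda(\gamma)\subseteq V_\lambda\ot V_{\eta+\beta}$, and it lies in $Y_i(\lambda,\eta+\beta)$. By Lemma \ref{lem:rankone}, the module $D_\lambda(\gamma)$ is standard, so $\varphi_{\lambda,\gamma}$ is compatible. Composing, we see that $\varphi_{\lambda+\eta,\beta'}$ is compatible.

Finally, evaluation on the generator of $D_{\lambda+\eta}(\beta')$ shows that
$$(1\ot\varphi_{\lambda,\beta'})(\iota_{\eta,\lambda}\ot1)=\iota_{\eta,\lambda+\beta'}\,\varphi_{\lambda+\eta,\beta'}.$$
By Lemmas \ref{lem:updown}(1) and \ref{lem:cancel}(2), the map $\varphi_{\lambda,\beta'}$ is compatible.
\end{proof}

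Taking $\beta=w_0\mu$ and $\eta=\mu^*$, we obtain a compatible, nondegenerate, $U$-linear pairing $\ev_\mu:V_{\mu^*}\ot V_\mu\to\C$.

\begin{cor}\label{cor:projection}
The Cartan projections are compatible.
\end{cor}

\begin{proof}
Let $\kappa=\lambda+\mu$, and let $g$ be the operator on $V_\lambda\ot V_\mu$. The space of $U$-linear maps $V_{\kappa^*}\ot V_\lambda\ot V_\mu\to\C$ is one-dimensional. It contains the nonzero compatible map $\ev_\mu(1\ot\ev_\lambda\ot1)(\iota_{\mu^*,\lambda^*}\ot1\ot1)$. Hence $\ev_\kappa(1\ot p)$ is compatible:
$$\ev_\kappa\,u_1^{\kappa^*}(pg)_2=\ev_\kappa\,p_2.$$
The compatibility of $\ev_\kappa$ gives $\ev_\kappa u_1^{\kappa^*}=\ev_\kappa(u_2^\kappa)\inv$. Substituting, and using that $\ev_\kappa$ is nondegenerate, we obtain $(u^\kappa)\inv pg=p$.
\end{proof}

\subsection{All intertwiners}\label{subsec:all}

\begin{prop}\label{prop:all}
For a special symmetry, every $U$-linear map $V_\kappa\to V_\lambda\ot V_\mu$ is compatible.
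\end{prop}

\begin{proof}
We first show that $V_\eta\ot V_\mu$ is standard for large $\eta\in\Lambda^+$. Let $v_\eta^*$ be the functional that extracts the coefficient of $v_\eta$ and vanishes on the other weight spaces. For a $U$-linear map $f:V_\kappa\to V_\eta\ot V_\mu$, put
$$\ell(f)=(v_\eta^*\ot1)f(v_\kappa)\in V_\mu.$$
This vector has weight $\kappa-\eta$. It determines $f$: in a nonzero highest weight vector of $V_\eta\ot V_\mu$, the first tensor factors of maximal weight are killed by all the $E_j$, and so are multiples of $v_\eta$. Let $\Omega_\eta\subseteq V_\mu$ be the span of the vectors $\ell(f)$ with $f$ compatible. It suffices to show that $\Omega_\eta=V_\mu$ for large $\eta$.

Let $f$ be compatible, and let $e:V_{\kappa'}\to V_{\eta'}\ot V_\kappa$ be a compatible $U$-linear map. By Corollary \ref{cor:projection}, the map
$$f'=(p\ot1)(1\ot f)e:V_{\kappa'}\to V_{\eta'+\eta}\ot V_\mu$$
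is compatible. If $e$ is the Cartan embedding, then $\ell(f')=\ell(f)$. Thus $\Omega_\eta\subseteq\Omega_{\eta'+\eta}$, and $\Omega_\eta$ is equal to a fixed subspace $\Omega$ for large $\eta$.

Given $i$, we may enlarge $\eta$ in this way so that $\kappa(i)\ge1$. There is then a $U$-linear map $e:V_{\omega_i+\kappa-\alpha_i}\to V_{\omega_i}\ot V_\kappa$ that takes the highest weight vector to $v_{\omega_i}\ot F_iv_\kappa-a\,F_iv_{\omega_i}\ot v_\kappa$ for some scalar $a$. It is compatible by Lemma \ref{lem:rankone}. For this choice of $e$,
$$\ell(f')=(v_\eta^*\ot1)\bigl(F_if(v_\kappa)\bigr)=F_i\ell(f).$$
So $\Omega$ is preserved by every $F_i$. It contains $v_\mu=\ell(\iota)$, and therefore $\Omega=V_\mu$.

Applying this twice, we find that $V_\eta\ot V_\lambda\ot V_\mu$ is standard for large $\eta$. Indeed, the highest weights of $V_\eta\ot V_\lambda$ differ from $\eta$ by weights of $V_\lambda$, so they are large as well. Now let $f:V_\kappa\to V_\lambda\ot V_\mu$ be $U$-linear. Then $(1\ot f)\iota_{\eta,\kappa}$ is compatible, and hence so is $f$, by Lemma \ref{lem:cancel}(2).
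\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u$ be an arbitrary symmetry. Every vertex of the Dynkin diagram has a neighbor, so Proposition \ref{prop:det} makes $A_0$ an algebra over $\C[\Lambda_R]$, with $z^{\alpha_i}$ acting as $t_i$. Put $A_1=A_0\ot_{\C[\Lambda_R]}\C[\Lambda]$. This algebra contains $A_0$, because $\C[\Lambda]$ is free over $\C[\Lambda_R]$. By \eqref{eq:det}, the matrices $w^\lambda=u^\lambda z^{-\lambda}$ form a special symmetry over $A_1$.

Define a linear map $\Phi:\O_q(G)\to A_1$ by $c^\lambda\mapsto w^\lambda$. Decompose $V_\lambda\ot V_\mu=\bigoplus_kV_{\kappa_k}$, with inclusions $f_k$ and projections $\pi_k$. Then
$$c_1^\lambda c_2^\mu=\sum_kf_kc^{\kappa_k}\pi_k\qquad\text{and}\qquad w_1^\lambda w_2^\mu=\sum_kf_kw^{\kappa_k}\pi_k,$$
the first by the definition of $\O_q(G)$ and the second by Proposition \ref{prop:all}. So $\Phi$ is an algebra homomorphism. Extend it $\C[\Lambda]$-linearly to $\O_q(G)\ot\C[\Lambda]$. The extension takes $c^\lambda z^\lambda$ to $u^\lambda$ and $z^{\alpha_i}$ to $t_i$, so it restricts to the required homomorphism $H\to A_0\subseteq A$.

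For uniqueness, note that the tautological symmetry satisfies \eqref{eq:det} with $z^{\alpha_i}$ in place of $t_i$. As $u^\nu$ is invertible, any homomorphism as in the statement takes $z^{\alpha_i}$ to $t_i$. It is therefore determined on a set of generators of $H$.
\end{proof}

\section{Manin's Hopf algebra and the wonderful compactification}\label{sec:wonderful}

In this section, $G$ has no factor $\SL_2$. A \emph{graded coaction} on $R$ is a left comodule algebra structure for which each $V_\lambda^*$ is a subcomodule.

\subsection{The universal Hopf algebra}\label{subsec:universal}

\begin{cor}\label{cor:manin}
Every graded coaction of a Hopf algebra $Q$ on $R$ is induced by a unique homomorphism of Hopf algebras $H\to Q$. In other words, $\uaut(R)=\O_q(\Vinb^\times)$.
\end{cor}

\begin{proof}
The matrices of the coaction are invertible, with inverses given by the antipode. So they form a symmetry, and Theorem \ref{thm:main} gives a unique algebra homomorphism $\Phi:H\to Q$ inducing the coaction. The algebra homomorphisms $\Delta\Phi$ and $(\Phi\ot\Phi)\Delta$ define the same symmetry over $Q\ot Q$, so they are equal. The same argument applies to the counit. Finally, a bialgebra map between Hopf algebras preserves the antipode.
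\end{proof}

\begin{cor}\label{cor:classical}
Every graded coaction of a Hopf algebra on $\O(G/N)$ factors through a commutative sub-Hopf algebra, which is the coordinate algebra of a closed subgroup of $\Vinb^\times$.
\end{cor}

\begin{proof}
Set $q=1$, and take the image of $H=\O(\Vinb^\times)$.
\end{proof}

\begin{rmk}
Assign degree $r+i$ to $\omega_i$. The component of $R$ of degree $r+i$ is then $V_{\omega_i}^*$, and these components generate $R$. A coaction that preserves this $\Z$-grading thus preserves the $\Lambda$-grading. So $H$ is also the universal Hopf algebra of a connected $\Z_{\ge0}$-graded algebra.
\end{rmk}

For a $2$-cocycle $\sigma$ on $H$, write $H^\sigma$ for the twisted Hopf algebra and ${}_\sigma R$ for the twisted comodule algebra. That Manin's construction commutes with twisting is due to Huang, Nguyen, Ure, Vashaw, Veerapen and Wang \cite{HNUVVW}; we include the argument for our gradings.

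\begin{cor}\label{cor:twist}
For every $2$-cocycle $\sigma$ on $H$, we have $\uaut({}_\sigma R)=H^\sigma$.
\end{cor}

\begin{proof}
Let $Q=\uaut({}_\sigma R)$, and let $\pi:Q\to H^\sigma$ be the canonical map. Let $Q'$ be the twist of $Q$ by the pullback of $\sigma\inv$. Then $Q'$ coacts on $R$, and $\pi$ is a Hopf algebra map $Q'\to H$. By Corollary \ref{cor:manin}, it has a section $H\to Q'$ that respects the coactions. Twisting back, we obtain a section $s:H^\sigma\to Q$ of $\pi$ that respects the coactions. By universality, $s\pi$ is the identity of $Q$.
\end{proof}

\subsection{The closure of the automorphism group}\label{subsec:closure}

Let $\sE\subseteq H$ be the image of $\uend(R)$, that is, the subalgebra generated by the coefficients of the universal coaction. The grading on $H$ is determined by $R$ as well, since it gives degree $\lambda$ to the coefficients of $V_\lambda^*$.

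\begin{theorem}\label{thm:vinberg} We have the following:
\begin{enumerate}
\item $\sE\subseteq\O_q(\Vinb)$, with equality in degree $\lambda$ for large $\lambda\in\Lambda^+$.
\item A homogeneous element $h\in\uaut(R)$ lies in $\O_q(\Vinb)$ if and only if $\sE_\eta h\subseteq\sE$ for large $\eta\in\Lambda^+$.
\item The quotient of $\uaut(R)$ obtained by setting all grouplike elements equal to $1$ is $\O_q(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The space $\sE_\lambda$ is the sum of the $C(\kappa)z^\lambda$ over the constituents $V_\kappa$ of $\bigotimes_iV_{\omega_i}^{\ot\lambda(i)}$. These satisfy $\kappa\le\lambda$, and they do not depend on $q$. So we may prove (1) for $q=1$. We use the following facts about the wonderful compactification $\Gbar$ \cite{Brion, DCP}. It carries line bundles $\mathcal L_\lambda$ with $\bigoplus_\lambda\Gamma(\Gbar,\mathcal L_\lambda)=\O(\Vinb)$. For dominant $\lambda$, the sections $C(\lambda)z^\lambda$ define a morphism $\Gbar\to\P(\End V_\lambda)$, which is a closed embedding when $\lambda$ is regular. It follows that $\Gbar\to\prod_i\P(\End V_{\omega_i})$ is a closed embedding, and that $\sE_\lambda$ is the space of sections of $\mathcal L_\lambda$ restricted from this product. By Serre vanishing, the restriction map is surjective for large $\lambda$.

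The `only if' part of (2) follows from (1). Conversely, write $h=\sum_\mu h_\mu z^\lambda$ with $h_\mu\in C(\mu)$, and let $\mu$ be maximal with $h_\mu\ne0$. Write $h_\mu=\mathrm{tr}(\theta c^\mu)$ with $\theta\in\End(V_\mu)$. For $\theta'\in\End(V_\eta)$, the component of $\mathrm{tr}(\theta'c^\eta)z^\eta\cdot h$ in $C(\eta+\mu)z^{\eta+\lambda}$ is given by the endomorphism $p(\theta'\ot\theta)\iota$ of $V_{\eta+\mu}$. This is nonzero for some $\theta'$, because the images of $\iota$ and of the transpose of $p$ have full support in the second factor. Since $\sE_\eta h\subseteq\O_q(\Vinb)$ for large $\eta$, we conclude that $\mu\le\lambda$. This holds for every maximal $\mu$, so $h\in\O_q(\Vinb)$.

For (3), the simple subcoalgebras of $H$ are the spaces $C(\mu)z^\lambda$, so the grouplike elements are the $z^\beta$ with $\beta\in\Lambda_R$. The algebra $H$ is the free $\C[\Lambda_R]$-module on $\bigoplus_\mu C(\mu)z^\mu$, and the claim follows.
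\end{proof}

Thus the quantum wonderful compactification $\mathsf{Proj}(\O_q(\Vinb))$ is constructed canonically from the graded algebra $\O_q(G/N)$. The equations $z^{\alpha_i}$ of its boundary divisors are the determinants $t_i$ of the universal symmetry along the $\P^1$-fibrations of the flag variety.

\section{The case of $\SL_2$}\label{sec:sl2}

For $G=\SL_2$, the algebra $R$ is the quantum plane $\C\langle x,y\rangle/(xy-qyx)$, and $H=\O_q(\GL_2)$ \cite[Section 5]{Ganev}. The simple root is dominant, so the proof of Lemma \ref{lem:rigid} breaks down. The main theorem fails too.

\begin{prop}\label{prop:sl2}
If $G$ has a factor $\SL_2$, then there is a graded coaction of a Hopf algebra $Q$ on $R$ that is not induced by any algebra homomorphism $H\to Q$.
\end{prop}

\begin{proof}
The algebras $R$ and $H$ of a product of groups are the tensor products of those of the factors. Using the trivial coaction on the other factors, we reduce to $G=\SL_2$. Let
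$$Q=\C\langle a^{\pm1},d^{\pm1},b\rangle/(ad-da,\ ab-qba).$$
This is a Hopf algebra in which $a$ and $d$ are grouplike and $\Delta(b)=b\ot a+d\ot b$. The formulas
$$x\mapsto a\ot x,\qquad y\mapsto b\ot x+d\ot y$$
preserve the relation $xy=qyx$, and define a graded coaction. In $\O_q(\GL_2)$, the two entries of a row of the defining matrix commute up to a nonzero scalar. So it suffices to show that $bd$ and $db$ are not proportional in $Q$. This can be seen in the representation
$$a=\begin{pmatrix}1&0&0\\0&q&0\\0&0&q^2\end{pmatrix},\qquad b=\begin{pmatrix}0&0&0\\1&0&0\\0&1&0\end{pmatrix},\qquad d=\begin{pmatrix}1&0&0\\0&1&0\\0&0&2\end{pmatrix},$$
where $bd=b$, while $db$ has subdiagonal entries $1$ and $2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaKr} E.~Backelin and K.~Kremnitzer. Quantum flag varieties, equivariant quantum $\mathcal D$-modules, and localization of quantum groups. \emph{Adv. Math.} 203 (2006).

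\bibitem{BrionHilb} M.~Brion. Group completions via Hilbert schemes. \emph{J. Algebraic Geom.} 12 (2003).

\bibitem{Brion} M.~Brion. The total coordinate ring of a wonderful variety. \emph{J. Algebra} 313 (2007).

\bibitem{BG} K.~A. Brown and K.~R. Goodearl. \emph{Lectures on algebraic quantum groups}. Birkh\"auser, 2002.

\bibitem{DCP} C.~De Concini and C.~Procesi. Complete symmetric varieties. In \emph{Invariant theory}, Lecture Notes in Math. 996, Springer, 1983.

\bibitem{DemBott} M.~Demazure. A very simple proof of Bott's theorem. \emph{Invent. Math.} 33 (1976).

\bibitem{DemAut} M.~Demazure. Automorphismes et d\'eformations des vari\'et\'es de Borel. \emph{Invent. Math.} 39 (1977).

\bibitem{EGMW} P.~Etingof, D.~Goswami, A.~Mandal, and C.~Walton. Hopf coactions on commutative algebras generated by a quadratically independent comodule. arXiv:1507.08486.

\bibitem{EW} P.~Etingof and C.~Walton. Semisimple Hopf actions on commutative domains. \emph{Adv. Math.} 251 (2014). arXiv:1301.4161.

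\bibitem{FRT} L.~D. Faddeev, N.~Yu. Reshetikhin, and L.~A. Takhtajan. Quantization of Lie groups and Lie algebras. \emph{Leningrad Math. J.} 1 (1990).

\bibitem{Ganev} I.~Ganev. The wonderful compactification for quantum groups. arXiv:1609.04532.

\bibitem{HNUVVW} H.~Huang, V.~C. Nguyen, C.~Ure, K.~B. Vashaw, P.~Veerapen, and X.~Wang. Twisting Manin's universal quantum groups and comodule algebras. arXiv:2209.11621.

\bibitem{Jantzen} J.~C. Jantzen. \emph{Lectures on quantum groups}. Grad. Stud. Math. 6, Amer. Math. Soc., 1996.

\bibitem{KL} D.~Kazhdan and G.~Lusztig. Tensor structures arising from affine Lie algebras. III, IV. \emph{J. Amer. Math. Soc.} 7 (1994).

\bibitem{Kumar} S.~Kumar. Proof of the Parthasarathy--Ranga Rao--Varadarajan conjecture. \emph{Invent. Math.} 93 (1988).

\bibitem{LR} V.~A. Lunts and A.~L. Rosenberg. Localization for quantum groups. \emph{Selecta Math.} 5 (1999).

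\bibitem{Manin} Yu.~I. Manin. \emph{Quantum groups and noncommutative geometry}. CRM, Universit\'e de Montr\'eal, 1988.

\bibitem{NT} S.~Neshveyev and L.~Tuset. Symmetric invariant cocycles on the duals of $q$-deformations. \emph{Adv. Math.} 227 (2011). arXiv:0902.2365.

\bibitem{Ohn} C.~Ohn. ``Classical'' flag varieties for quantum groups: the standard quantum $\SL(n,\C)$. \emph{Adv. Math.} 171 (2002). arXiv:math/0007005.

\bibitem{PRV} K.~R. Parthasarathy, R.~Ranga Rao, and V.~S. Varadarajan. Representations of complex semi-simple Lie groups and Lie algebras. \emph{Ann. of Math.} 85 (1967).

\bibitem{RVdB} T.~Raedschelders and M.~Van den Bergh. The Manin Hopf algebra of a Koszul Artin--Schelter regular algebra is quasi-hereditary. \emph{Adv. Math.} 305 (2017). arXiv:1509.03157.

\bibitem{RVdBchapter} T.~Raedschelders and M.~Van den Bergh. The Tannaka--Krein formalism and (re)presentations of universal quantum groups. arXiv:1806.02758.

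\bibitem{Sudbery} A.~Sudbery. Matrix-element bialgebras determined by quadratic coordinate algebras. \emph{J. Algebra} 158 (1993).

\bibitem{Vinberg} E.~B. Vinberg. On reductive algebraic semigroups. In \emph{Lie groups and Lie algebras: E.~B. Dynkin's seminar}, Amer. Math. Soc. Transl. Ser. 2, 169, 1995.

\end{thebibliography}

\end{document}
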